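# Embedded Coding of Abstract Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** An embedded code describes a source by one bit stream that can be cut at any point, so its number of refinement stages grows with the blocklength. We prove three results about such codes. First, a parametric formula gives the optimal success probability of $L$-stage successive refinement of any source, up to a header of about $\log_2 L$ bits, and a header of this length is needed in general. Second, under a single-letter regularity condition, we find the second-order limit of embedded coding for abstract memoryless sources, successively refinable or not. In particular, one code attains the optimal dispersion of a Gaussian or Bernoulli source at a continuum of rates at once. Third, we find an exact tradeoff for the Euclidean ball in dimension $n$. If every prefix may exceed the sphere-covering bound by $\Delta$ nats, where $n^{1/3}\ll\Delta\ll\sqrt{n/\log n}$, then the least excess of the complete codeword of rate $R$ is asymptotically $\pi^2(1-e^{-2R})n/(2\Delta^2)$.

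## I. Introduction

Consider a source $X\in\mathcal X$ with distortion measure $\mathsf d\colon\mathcal X\times\mathcal Y\to[0,\infty)$ and rate-distortion function $R(d)$. If $Y^\star$ is an optimal reproduction and $\lambda=-R'(d)$, the $\mathsf d$-tilted information is
$$\jmath(x,d)\triangleq-\log\mathbb E\left[\exp\left(\lambda d-\lambda\,\mathsf d(x,Y^\star)\right)\right].\tag{1}$$
It determines the least size $M^\star(n,d,\epsilon)$ of a code for $n$ i.i.d. letters that exceeds distortion $d$ with probability at most $\epsilon$.

**Theorem 1** (Dispersion of one-stage coding [2, Th. 12]; see also [3]). *Let $d$ be interior to the range where $R(d)$ is finite and positive. Assume that the optimal test channel is unique and that $\mathsf d$ has a finite ninth moment under $P_X\times P_{Y^\star}$. Then, for $0<\epsilon<1$,*
$$\log M^\star(n,d,\epsilon)=nR(d)+\sqrt{n\operatorname{Var}[\jmath(X,d)]}\,\mathsf Q^{-1}(\epsilon)+O(\log n),\tag{2}$$
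*where $\mathsf Q$ is the standard Gaussian tail function.*

In successive refinement, a single description must serve several distortion levels. The first-order theory is due to Equitz and Cover [4], Rimoldi [5] and Effros [6]. Second-order results for two stages, for finite alphabets and for Gaussian sources, appear in [7], [8]. Matsuta and Uyematsu [9] gave two-stage one-shot bounds. Kostina and Tuncel [1] extended Csiszár's parametric representation [10] to two stages and derived a nonasymptotic converse for abstract sources. They left a refined nonasymptotic analysis as a direction for further work.

An embedded code has a stage after every bit. For the Gaussian source, No and Weissman [11] constructed such codes that are optimal to first order. The second order is harder. Encoding $m$ layers one after another costs an overhead in each layer, while a prefix that ends inside a layer wastes on the order of $n/m$ bits. This accounting never gives less than order $\sqrt n$, the size of the second term in (2).

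This paper treats any number of stages.

- Theorem 2 gives matching one-shot bounds for an arbitrary source.
- Theorem 3 extends the dispersion term of (2) to a continuum of stages. Successive refinability is not assumed.
- Theorem 4 finds, with the sharp constant, what the intermediate stages cost the final one for the Euclidean ball.

Several ingredients have precedents. For one stage, the converse in Theorem 2 is of the type given by Palzer and Timo [12], and a similar linear program was rounded for channel simulation in [13]. Lemma 1 is the second moment method on trees, used by Lyons [14] for percolation and by Garg, Konjevod and Ravi [15] for group Steiner trees. The technique of [16] gives comparable bounds. Our tightness example is related to the integrality gap in [17]. Theorem 3 uses the change of measure of Gu and Effros [18], and tangent directions of a first-order region enter a second-order limit already in [19]. The form $\pi^2/\Delta^2$ in Theorem 4 is familiar from branching random walks confined to a strip [20]. Theorem 4, however, concerns all codes rather than a random tree.

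Sections II–IV state the results, and Sections V–VII prove them.

Logarithms are natural unless marked otherwise, and alphabets are standard Borel. We write $y^k=(y_1,\dots,y_k)$ and $\imath(X;U)=\log\frac{dP_{XU}}{d(P_X\times P_U)}(X,U)$. The notation $a\ll b$ means $a/b\to0$.

## II. Characterization of the nonasymptotic limit

Fix a source $X$ and a measurable success set $\mathcal A\subseteq\mathcal X\times\mathcal Y_1\times\dots\times\mathcal Y_L$. The main example is
$$\mathcal A=\{(x,y^L)\colon \mathsf d_k(x,y_k)\le d_k,\ k=1,\dots,L\}.\tag{3}$$
Let $\mathbf M=(M_1,\dots,M_L)$, where $M_{k-1}$ divides $M_k$ and $M_0=1$. An $\mathbf M$-code maps $X$ to indices $w_k\in\{1,\dots,M_k/M_{k-1}\}$, and its $k$-th decoder outputs $Y_k=y_k(w^k)$. The codebook is thus a tree with $M_k$ nodes at depth $k$. Let $P^\star(\mathbf M)$ be the supremum of $\mathbb P[(X,Y^L)\in\mathcal A]$ over all $\mathbf M$-codes. Passing from $\mathbf M$ to $K\mathbf M$ adds a single header of $\log_2K$ bits.

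Define
$$S(\mathbf M)\triangleq\inf\left\{\mathbb E[\beta_0(X)]+\sup_{y^L}\sum_{k=1}^LM_k\,\mathbb E[\beta_k(X|y^k)]\right\}.\tag{4}$$
The infimum is over families of measurable functions $\beta_0,\ \beta_k(\cdot|y^k)\colon\mathcal X\to[0,1]$ such that, for every $y^L$,
$$\beta_0(x)+\sum_{k=1}^L\beta_k(x|y^k)\ge1\{(x,y^L)\in\mathcal A\}\quad\text{for }P_X\text{-a.e. }x.\tag{5}$$

**Theorem 2** (Parametric representation). *For every source, success set, $\mathbf M$ and positive integer $K$,*
$$P^\star(\mathbf M)\le S(\mathbf M),\qquad P^\star(K\mathbf M)\ge\left(1-(1+1/L)^{-K}\right)S(\mathbf M).\tag{6}$$
*For every $L$, there are a source and a set of the form (3) such that, with $M_k=2^k$ and for all $K$,*
$$S(\mathbf M)=1,\qquad P^\star(K\mathbf M)\le1-(1+4/L)^{-K}.\tag{7}$$

A header of about $\log_2L+\log_2\log(1/\eta)$ bits therefore attains the converse to within $\eta$. By (7), for large $L$ this length cannot be shortened by more than about two bits.

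The tilted-information converse of [1] corresponds to one feasible point of (4). In the notation of that paper, take $\beta_0=1\{F<\log M_2+\nu_1\gamma_1+\gamma_2\}$ and $\beta_k=\min\{1,e^{F_k-\gamma_k}/M_k\}\,1\{\mathcal A_k\}$.

## III. Dispersion of embedded codes

Fix a compact set $T\subset(0,\infty)$ of rates, for instance an interval. A *chain* is a family $(U_t,Y_t)_{t\in T}$, jointly distributed with $X$, in which $Y_t$ and all $U_s$ with $s\le t$ are functions of $U_t$.

The first-order region $\mathcal R\subset C(T)^2$ consists of the pairs of continuous functions $(R',D')$ for which some chain satisfies
$$I(X;U_t)\le R'_t,\qquad\mathbb E[\mathsf d(X,Y_t)]\le D'_t,\qquad t\in T.$$
It is convex by time sharing, and it is stable under adding nonnegative functions.

Fix a chain, and put
$$\xi_t\triangleq\big(\imath(X;U_t),\ \mathsf d(X,Y_t)\big).$$
We make two assumptions.

**(a)** $\xi_t$ is square integrable, and $\mathbb E[\xi_t]=r_t\triangleq(t,D(t))$.

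**(b)** $\xi$ has a separable version, and there are $C,\alpha>0$ such that for all $s\in T$ and $\varepsilon>0$,
$$\mathbb E\Big[\sup_{|t-s|\le\varepsilon}|\xi_t-\xi_s|^2\Big]\le C\varepsilon^\alpha.$$

The bracketing central limit theorem [21, Th. 19.5] states that a class of functions is Donsker if its $L^2$ bracketing entropy integral is finite. By (b), the bracketing numbers of $\{\xi_t\}$ are polynomial. Hence, for i.i.d. copies $\xi^{(i)}$,
$$\frac1{\sqrt n}\sum_{i=1}^n(\xi^{(i)}-r)\Rightarrow G\tag{8}$$
in the uniform norm. Here $G$ is a centered Gaussian process with continuous paths and the covariance of $\xi$.

Let $\mathcal C$ be the closure of $\bigcup_{s>0}s(\mathcal R-r)$ in $C(T)^2$, that is, the tangent cone of $\mathcal R$ at $r$. Let $\mathcal N$ be the set of pairs $\nu=(\nu_1,\nu_2)$ of finite nonnegative measures on $T$ such that $\langle\nu,u\rangle\ge0$ for all $u\in\mathcal C$. By the Hahn–Banach theorem, these inequalities define $\mathcal C$.

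An embedded code maps $n$ i.i.d. letters to a bit string. The decoder at rate $t$ reads the first $\lfloor nt/\log2\rfloor$ bits and outputs $Y^n_t$, a function of these bits only. For $b\in C(T)$, let $P_n^\star(b)$ be the supremum over embedded codes of
$$\mathbb P\left[\frac1n\sum_{i=1}^n\mathsf d(X_i,Y_{t,i})\le D(t)+\frac{b_t}{\sqrt n}\ \text{ for all }t\in T\right].\tag{9}$$

**Theorem 3** (Second-order limit). *Under (a) and (b),*
$$\mathbb P[(0,b)-G\in\operatorname{int}\mathcal C]\le\liminf_{n\to\infty}P_n^\star(b)\le\limsup_{n\to\infty}P_n^\star(b)\le\mathbb P[(0,b)-G\in\mathcal C].\tag{10}$$
*For each $\nu\in\mathcal N$, the variable $\langle\nu,\xi\rangle$ is a.s. a function $\jmath_\nu(X)$ of the source alone.*

The two sides of (10) differ only by the probability of the boundary of $\mathcal C$. The functions $\jmath_\nu$ play the role of the tilted information of [1] for a continuum of stages.

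**Corollary 1.** *Suppose in addition that the chain extends to an interval containing $T$ in its interior and attains the distortion-rate function $D(t)$ there. Suppose that $D$ is continuously differentiable with negative derivative, and put $\lambda_t=-(dD/dt)^{-1}$. Let $J$ be the centered Gaussian process with the covariance of $(\jmath(X,D(t)))_{t\in T}$. If $\max_t(J_t-\lambda_tb_t)$ has no atom at $0$, then*
$$\lim_{n\to\infty}P_n^\star(b)=\mathbb P[J_t\le\lambda_tb_t\ \text{ for all }t\in T].\tag{11}$$

*Proof.* By convexity of $R(d)$, every $(a,c)\in\mathcal C$ satisfies $a_t+\lambda_tc_t\ge0$ for all $t$.

Conversely, let $a$ be smooth. For small $\varepsilon$, reindexing the chain by $t+\varepsilon a_t$ gives another chain, so $(a,-a/\lambda)\in\mathcal C$. Taking limits and adding nonnegative functions gives
$$\mathcal C=\{(a,c)\colon a+\lambda c\ge0\}.$$
An optimal test channel satisfies $\imath(X;U_t)+\lambda_t(\mathsf d(X,Y_t)-D(t))=\jmath(X,D(t))$ a.s. [2], [10]. Now apply (10). ∎

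Two examples satisfy (b) with $\alpha=1$.

- For the standard Gaussian source under squared error, take a Brownian motion $W$ and put $X=W(1)$ and $Y_t=W(1-e^{-2t})$.
- For a biased bit under Hamming distortion, with $T\subset(0,H(X))$, let $Y_t$ flip at the points of an independent Poisson process. Choose the intensity so that $X\oplus Y_t$ is Bernoulli$(D(t))$.

In both cases $U_t=(Y_s)_{s\le t}$, and the centered tilted information does not depend on $t$. Call its variance $V$. With $b_t=\sqrt V\,\mathsf Q^{-1}(\epsilon)/\lambda_t$, the limit in (11) is $1-\epsilon$. So one code attains the dispersion in (2) at all rates in $T$, with *joint* failure probability tending to $\epsilon$.

## IV. Redundancy tradeoff

In these examples embedding costs nothing at order $\sqrt n$. To measure its cost, we remove the fluctuations of the source and let $X$ be uniform on the ball of radius $\sqrt n$ in $\mathbb R^n$.

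Fix $R>0$, and let $L=\lfloor nR/\log2\rfloor$ and $M_k=2^k$. Say that an $\mathbf M$-code has *redundancy $(\Delta,\delta)$* if, with probability at least $1/2$,
$$\|X-Y_k\|^2\le n\,e^{-2(k\log2-\Delta)/n}\ \text{ for all }k<L,\qquad\|X-Y_L\|^2\le n\,e^{-2(L\log2-\delta)/n}.\tag{12}$$
Thus $\Delta$ and $\delta$ count the nats spent above the sphere-covering bound. Without the intermediate constraints, $\delta=O(\log n)$ is achievable [22]. Let $\delta_n^\star(\Delta)$ be the infimum of the achievable $\delta$.

**Theorem 4** (Exact tradeoff). *If $n^{1/3}\ll\Delta\ll\sqrt{n/\log n}$, then*
$$\delta_n^\star(\Delta)=(1+o(1))\,\frac{\pi^2(1-e^{-2R})}{2}\,\frac{n}{\Delta^2}.\tag{13}$$
*The right side is achievable with success probability tending to $1$.*

## V. Proof of Theorem 2

We first prove the random coding bound behind all three achievability results. Let $Q$ be a law on $\mathcal Y_1\times\dots\times\mathcal Y_L$, and let $f(x,y^L)\ge0$. Write
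$$f_k(x,y^k)\triangleq\mathbb E_Q[f(x,Y^L)\mid Y^k=y^k],\qquad k=0,\dots,L.$$

**Lemma 1.** *Suppose that $f$ vanishes outside $\mathcal A$ and that $f_k\le M_k$ a.e. for $k=0,\dots,L$. Then*
$$P^\star(K\mathbf M)\ge\left(1-(1+1/L)^{-K}\right)\mathbb E[f_0(X)].\tag{14}$$

*Proof.* Draw a tree of shape $\mathbf M$ by labeling the children of each node independently, using the conditional law under $Q$ given the labels on the path to that node. Fix $x$, and let $Z$ be the average of $f(x,\cdot)$ over the $M_L$ paths. Then $\mathbb E[Z]=f_0$.

Two independent uniform paths share exactly their first $k$ indices with probability at most $1/M_k$. In that case, the product of their $f$-values has mean $\mathbb E_Q[f_k^2]$. This equals $f_0^2$ for $k=0$ and is at most $M_kf_0$ for $k\ge1$. Hence
$$\mathbb E[Z^2]\le f_0^2+Lf_0,\qquad\mathbb P[Z>0]\ge\frac{f_0}{f_0+L}.$$

Join $K$ independent trees at the root. The probability that no path succeeds for $x$ is at most $(1+f_0/L)^{-K}$. By convexity in $f_0\in[0,1]$, this is at most $1-f_0+f_0(1+1/L)^{-K}$. Average over $X$ and select a codebook. ∎

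*Converse in (6).* For any code and any feasible $\beta$, condition (5) gives
$$\mathbb P[(X,Y^L)\in\mathcal A]\le\mathbb E[\beta_0(X)]+\sum_{k=1}^L\sum_{w^k}\mathbb E[\beta_k(X|y^k(w^k))].$$
The double sum is the average, over all $w^L$, of $\sum_kM_k\mathbb E[\beta_k(X|y^k(w^k))]$. It is therefore at most the supremum in (4).

*Achievability in (6).* Let $F$ be a product of finite subsets of the $\mathcal Y_k$. Identify source letters whose sections of $\mathcal A$ agree on $F$. This makes the source alphabet finite.

Let $S_F$ be the maximum of $\sum_{x,y^L}P_X(x)\,p(x,y^L)$ over laws $Q$ on $F$ and functions $p\ge0$ supported on $\mathcal A$, subject to
$$\sum_{y^L}p(x,y^L)\le1,\qquad\sum_{y_{k+1},\dots,y_L}p(x,y^L)\le M_k\,Q(y^k).\tag{15}$$
This is a finite linear program. With multipliers $P_X(x)\beta_0(x)$ and $P_X(x)\beta_k(x|y^k)$, its dual is (4)–(5) restricted to $y^L\in F$. Truncating the multipliers at $1$ preserves feasibility. Lemma 1 with $f=p/Q$ now gives (6) with $S_F$ in place of $S(\mathbf M)$.

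It remains to show that $S(\mathbf M)=\sup_FS_F$. Weak duality gives $S(\mathbf M)\ge S_F$. For the reverse inequality, regard the family $\beta$ as a point in a product of copies of the weak-$*$ compact set $\{g\in L^\infty(P_X)\colon0\le g\le1\}$. For each $F$, consider the $\beta$ that satisfy (5) on $F$ and whose objective on $F$ is at most $\sup_{F'}S_{F'}$. These sets are closed, nonempty and decreasing in $F$. By compactness they have a common point, which proves the claim.

*Proof of (7).* Let $X=(X_{k,y})_{k\le L,\,y\in\mathbb N}$ consist of independent fair bits. Stage $k$ succeeds if $X_{k,y_k}=1$.

Take $Q$ uniform on $\{1,\dots,2m\}^L$. Let $f=2^L$ if every $y_k$ is among the first $m$ indices $y$ with $x_{k,y}=1$, and let $f=0$ otherwise. Then $p=fQ$ satisfies (15), and $\mathbb E[f_0(X)]\to1$ as $m\to\infty$. Thus $S(\mathbf M)=1$.

Now fix any code. Let $s_j$ be the largest probability, over nodes with $j<L$ levels below them, that some path through those levels succeeds. Failure events are decreasing in $X$, so they are positively correlated by Harris's inequality. Different levels use independent bits. Hence $s_0=1$ and
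$$s_j\le1-(1-s_{j-1}/2)^2,$$
which gives $s_j\le4/(j+4)$ by induction. The root has $2K$ children, so the code fails with probability at least
$$(1-s_{L-1}/2)^{2K}\ge\left(1-\frac4{L+4}\right)^K=(1+4/L)^{-K}.\qquad∎$$

## VI. Proof of Theorem 3

We begin with optimality conditions for the chain. By (b), $t\mapsto\xi_t$ is continuous in $L^2$, so $\langle\nu,\xi\rangle$ is defined as an $L^2$ integral.

**Lemma 2.** *Let $\nu\in\mathcal N$. Then $\langle\nu,\xi\rangle=\jmath_\nu(X)$ a.s. for some function $\jmath_\nu$. Moreover, let $(U'_t,Y'_t)$ be a chain for a source $X'$ whose law has a bounded density $h$ with respect to $P_X$. If $r'=(R',D')\in C(T)^2$ satisfies*
$$D(P_{X'U'_t}\|P_X\times P_{U'_t})\le R'_t,\qquad\mathbb E[\mathsf d(X',Y'_t)]\le D'_t,\qquad t\in T,$$
*then $\langle\nu,r'\rangle\ge\mathbb E[\jmath_\nu(X')]$.*

*Proof.* Let $U=U_{\max T}$. For a finite measure $\mu$ on the values of $(X,U)$, put
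$$I_t(\mu)\triangleq\int\log\frac{d\mu_{XU_t}}{d(P_X\times\mu_{U_t})}\,d\mu.$$
Let $g(X,U)$ be bounded, let $|\varepsilon|\,\|g\|_\infty\le1/2$, and put $g_1=\mathbb E[g|X,U_t]$ and $g_2=\mathbb E[g|U_t]$. Using $\log z\le z-1$,
$$\begin{aligned}I_t\big((1+\varepsilon g)P_{XU}\big)&=t+\varepsilon\,\mathbb E[g\,\imath(X;U_t)]+\mathbb E\Big[(1+\varepsilon g_1)\log\frac{1+\varepsilon g_1}{1+\varepsilon g_2}\Big]\\&\le t+\varepsilon\,\mathbb E[g\,\imath(X;U_t)]+2\varepsilon^2\|g\|_\infty^2.\end{aligned}\tag{16}$$

If $\mathbb E[g|X]=0$, the perturbed law is a chain for $P_X$. Hence $r+\varepsilon\mathbb E[g\xi]+O(\varepsilon^2)\in\mathcal R$ for both signs of $\varepsilon$. It follows that $\mathbb E[g\langle\nu,\xi\rangle]=0$ for all such $g$, which is the first claim.

Next, form $(1-\varepsilon h(X))P_{XU}+\varepsilon P_{X'U'}$ on the disjoint union of the auxiliary alphabets. Its source marginal is $P_X$. The functional $I_t$ is positively homogeneous and additive over the two parts. So (16) with $g=-h$ gives
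$$r+\varepsilon\big(r'-\mathbb E[h(X)\xi]\big)+O(\varepsilon^2)\in\mathcal R.$$
Apply $\nu$ and let $\varepsilon\downarrow0$. ∎

Below, $v=(0,b)$. Inequalities between pairs of functions are meant in both coordinates and for all $t$.

### A. Converse

Fix a code, $\nu\in\mathcal N$ and $\gamma>0$. Let $\mathcal E$ be the event that the code succeeds in (9) and
$$\frac1{\sqrt n}\sum_{i=1}^n\big(\jmath_\nu(X_i)-\langle\nu,r\rangle\big)\ge\langle\nu,v\rangle+\gamma.\tag{17}$$
Suppose that $p=\mathbb P[\mathcal E]>0$, and let $\tilde P$ be the law conditioned on $\mathcal E$. Let $W_t$ be the prefix read at rate $t$, and let $i$ be an independent uniform index. Under $\tilde P$, put
$$X'=X_i,\qquad U'_t=(i,W_t),\qquad Y'_t=Y_{t,i}.$$

The density of $X'$ is at most $1/p$, and $\mathbb E[\mathsf d(X',Y'_t)]\le D(t)+b_t/\sqrt n$. Relative entropy from a product measure is superadditive, so
$$\begin{aligned}n\,D(P_{X'U'_t}\|P_X\times P_{U'_t})&\le D(\tilde P_{X^nW_t}\|P_X^n\times\tilde P_{W_t})\\&=D(\tilde P_{X^n}\|P_X^n)+I_{\tilde P}(X^n;W_t)\le\log\frac1p+nt.\end{aligned}$$
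Lemma 2 and (17) give $\nu_1(T)\log(1/p)\ge\gamma\sqrt n$. Thus $p\to0$ uniformly over codes.

For any $\nu^1,\dots,\nu^m\in\mathcal N$, the union bound and the multivariate central limit theorem now yield
$$\limsup_nP_n^\star(b)\le\mathbb P\big[\langle\nu^l,v-G\rangle\ge-\gamma,\ l=1,\dots,m\big].$$
Since $C(T)^2$ is separable, countably many $\nu^l$ suffice to define $\mathcal C$. Let $\gamma\downarrow0$ and $m\to\infty$.

### B. Achievability

We reserve $O(\sqrt n)$ letters to offset the fluctuation of the others, and then apply Lemma 1 to all stages at once.

If $u\in\operatorname{int}\mathcal C$, then $u-4\gamma\in\mathcal C$ for some $\gamma>0$. Hence $u\ge s(r'-r)+3\gamma$ for some $s>0$ and $r'\in\mathcal R$. So $\operatorname{int}\mathcal C$ is covered by open sets of the form
$$\mathcal O=\big\{u\colon\inf\,\big(u-s(r'-r)\big)>2\gamma\big\},$$
where the infimum is over $t$ and both coordinates.

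Given $\eta>0$, choose finitely many such sets $\mathcal O_1,\dots,\mathcal O_m$ with
$$\mathbb P\Big[v-G\in\bigcup_l\mathcal O_l\Big]\ge\mathbb P[v-G\in\operatorname{int}\mathcal C]-\eta.$$
We may use the smallest $\gamma$ for all of them. By convexity of $\mathcal R$, we may also use the largest $s$. Let $r^1,\dots,r^m\in\mathcal R$ be the resulting points.

For each $r^l$, take a chain that attains it and freeze that chain on a finite grid, replacing each $t$ by the largest grid point not exceeding it. By continuity of $r^l$, a fine enough grid gives a chain that attains $r^l+\gamma/(2s)$. This chain has finitely many distinct stages, so the weak law of large numbers holds for it uniformly in $t$.

Let $n_2=\lfloor s\sqrt n\rfloor$ and $n_1=n-n_2$. Apply the original chain to the first $n_1$ letters, and put
$$G_n=n^{-1/2}\sum_{i\le n_1}(\xi^{(i)}-r).$$
Select the first $l$ with $v-G_n\in\mathcal O_l$, if there is one, and apply frozen chain $l$ to the last $n_2$ letters. Let $\Sigma_t$ be the pair formed by the total information density and the total distortion of all $n$ letters at stage $t$.

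By (8) and the law of large numbers, with probability at least $\mathbb P[v-G\in\operatorname{int}\mathcal C]-\eta-o(1)$ an index is selected and
$$\Sigma\le n_1r+\sqrt n\,G_n+n_2(r^l+\gamma/s)\le nr+\sqrt n\,v-\gamma\sqrt n/2.\tag{18}$$

For each prefix length $k$ that occurs, let $t_k$ minimize the threshold in (9) over the closure of $\{t\in T\colon\lfloor nt/\log2\rfloor=k\}$. The $t_k$ are nondecreasing, and $nt_k\le(k+1)\log2$. We apply Lemma 1 with the following choices.

- The symbol of stage $k$ consists of $l$ and the $n$ auxiliary variables at $t_k$. It determines the reproduction at $t_k$.
- Under $Q$, the index $l$ is uniform. Given $l$, the auxiliary variables have their marginal laws, independently across letters.
- With $\imath_k$ the total information density at $t_k$ and $\bar k$ the last stage,
$$f=m\,e^{\imath_{\bar k}}\,1\{l\text{ is the selected index and (18) holds}\}.$$

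Then $f_0(x^n)$ is the conditional probability, given $x^n$, that an index is selected and (18) holds. Also, $f$ vanishes unless all distortion constraints are met. Given $l$, the sequence $e^{\imath_k}$ is a martingale under $Q$, so
$$f_k\le m\,e^{\imath_k}\,1\{\imath_k\le nt_k-\gamma\sqrt n/2\}\le2m\,2^ke^{-\gamma\sqrt n/2}.$$

Let $K=2^{\lceil2\log_2n\rceil}$. For large $n$, Lemma 1 applies with sizes $2^k/K$. There are $O(n)$ stages, so the factor in (14) tends to $1$. Let $\eta\downarrow0$. ∎

## VII. Proof of Theorem 4

Put $D=e^{-2R}$ and $N=n/\Delta^2$. The assumptions say that
$$\log n\ll N\ll\Delta.\tag{19}$$
We use two standard facts.

*Anderson's inequality* [23]. If $\Gamma$ is a centered Gaussian vector, $\Theta$ is independent of it, and $\mathcal K$ is symmetric and convex, then $\mathbb P[\Gamma+\Theta\in\mathcal K]\le\mathbb P[\Gamma\in\mathcal K]$.

*Brownian motion in an interval.* A standard Brownian motion killed on leaving $[-a,a]$ has, at time $z$, the density
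$$\frac1a\sum_{j\ \mathrm{odd}}\cos\Big(\frac{j\pi y}{2a}\Big)\,e^{-j^2\pi^2z/(8a^2)},\qquad|y|\le a.\tag{20}$$
Its survival probability lies between $2/\pi$ and $4/\pi$ times $e^{-\pi^2z/(8a^2)}$.

### A. Converse

We find a cell of the code whose successive refinements are nearly orthogonal. That cell lies in an intersection of thin shells, whose volume is bounded by a Brownian confinement probability.

We may assume that $\delta\le\Delta$. A volume comparison gives $\delta\ge-\log2$.

A ball with center $y$ and squared radius $n\sigma^2$ has volume $\sigma^n$ relative to the source ball. By Stirling's formula, for large $n$ its uniform density is at most $2\sqrt n$ times the density of $\mathcal N(y,\sigma^2I)$.

Fix $A>0$ and an integer $q$, and let $\eta=A/q$. Consider the depths $k_j=j\lceil\eta\Delta^2/\log2\rceil<L$, $j=1,\dots,m$. Then $m=O(N)=o(\Delta)$. Put $\rho_j=e^{-2k_j\log2/n}$. Along a path of the code, let $y_j$ be the reproduction at depth $k_j$, and let $\Pi_j$ be the orthogonal projection onto the span of $y_1,\dots,y_j$.

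*Step 1: a large regular cell.* Among the $x$ that satisfy (12), discard those for which, for some $j$, one of the following fails:
$$\|x-y_j\|^2\ge n\rho_j\,e^{-4(\log n)/n},\qquad\|\Pi_j(x-y_j)\|^2\le16\Delta.\tag{21}$$

Take a union bound over the $2^{k_j}$ nodes at depth $k_j$. The first condition removes probability at most $n^{-2}$. The balls in (12) at this depth have total relative volume $e^\Delta$ and have $\sigma^2\le2$. So the second condition removes at most
$$2\sqrt n\,e^\Delta\,\mathbb P[\chi_m^2>8\Delta]\le2\sqrt n\,2^{m/2}e^{-\Delta}.$$
Summed over $j$, both quantities tend to $0$.

Hence some leaf retains a set $\mathcal B$ of probability at least $2^{-L}/4$. Let $\mu$ be the Gaussian law centered at the final reproduction of that leaf, with variance $e^{-2(L\log2-\delta)/n}=D+o(1)$ in each coordinate. Then
$$\mu(\mathcal B)\ge\frac{e^{-\delta}}{8\sqrt n}.\tag{22}$$

*Step 2: near orthogonality.* On the path to this leaf, let $u_j=y_{j+1}-y_j$, and take any $x\in\mathcal B$. By (12) and (21),
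$$\|u_j\|^2+2\langle\Pi_{j+1}(x-y_{j+1}),u_j\rangle=\|x-y_j\|^2-\|x-y_{j+1}\|^2=n(\rho_j-\rho_{j+1})+O(\Delta).$$
The inner product is $O(\sqrt\Delta\,\|u_j\|)$. Therefore, uniformly in $j$,
$$\|u_j\|^2=(1+o(1))\,2\eta\Delta^2\rho_j.\tag{23}$$

By (21) again,
$$\|\Pi_ju_j\|\le\|\Pi_j(x-y_j)\|+\|\Pi_{j+1}(x-y_{j+1})\|\le8\sqrt\Delta.$$
The vectors $u_j-\Pi_ju_j$ are mutually orthogonal. For any coefficients $c$,
$$\Big\|\sum_jc_j\Pi_ju_j\Big\|\le8\sqrt{m\Delta}\,\|c\|=o(\Delta)\|c\|.$$
It follows that, uniformly in $c$,
$$\Big\|\sum_jc_ju_j\Big\|^2\ge(1-o(1))\sum_jc_j^2\,\|u_j\|^2.\tag{24}$$

*Step 3: confinement.* On $\mathcal B$, the quantity $\|x-y_j\|^2$ lies in a fixed interval of length $(2+o(1))\rho_j\Delta$. Let $e_j(x)$ be its deviation from the midpoint of that interval. Then
$$\zeta_j\triangleq e_j(x)-e_{j+1}(x)=2\langle x,u_j\rangle+\text{const}.$$
Under $\mu$, the vector $(\zeta_j)$ is Gaussian. By (23) and (24), its covariance dominates the diagonal matrix with entries $(1-o(1))\,8D\eta\Delta^2\rho_j$.

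Split the indices into consecutive blocks of $q$, dropping an incomplete last block. Within a block, $\rho_j=(1+o(1))\rho$ for a common value $\rho$. On $\mathcal B$, the partial sums of the $\zeta_j$ in a block, including the empty sum, have range at most $(2+o(1))\rho\Delta$.

These conditions define a symmetric convex set. By Anderson's inequality, its probability can only increase if we replace the $\zeta_j$ by independent centered Gaussians with the variances above. After scaling the range to $1$, a block has total variance $(1+o(1))\,2AD/\rho$.

Let $\varphi_q(z)$ be minus the logarithm of the probability that a standard Brownian motion, sampled at $0,z/q,\dots,z$, has range at most $1$. Each block spans a rate interval of length $(1+o(1))A/N$, and $\rho=e^{-2t}$ at rate $t$. So (19) and (22) give
$$\liminf_{n\to\infty}\frac\delta N\ge\frac1A\int_0^R\varphi_q(2ADe^{2t})\,dt.\tag{25}$$

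As $q\to\infty$ through powers of $2$, $\varphi_q$ increases to the corresponding function $\varphi$ for the unsampled path. A path from $0$ with range at most $1$ stays in one of $O(1/\theta)$ fixed intervals of length $1+\theta$. Anderson's inequality and (20) therefore give $\liminf_{z\to\infty}\varphi(z)/z\ge\pi^2/2$. Letting $q\to\infty$ and then $A\to\infty$ in (25),
$$\liminf_{n\to\infty}\frac\delta N\ge\pi^2D\int_0^Re^{2t}\,dt=\frac{\pi^2(1-D)}2.$$

### B. Achievability

We condition a Gaussian test channel on staying close to its mean distortion at all stages. Part of this conditioning involves only the codewords. We build that part into the codebook law, so that it costs the final stage only $o(N)$.

Fix a small $\theta>0$, and put
$$\kappa=\frac{5\theta}D,\qquad\delta'=\Big(\frac{\pi^2(1-D)}{2(1-\kappa)^2}+\theta\Big)N,\qquad\rho=e^{-2(L\log2-\delta')/n}=D+o(1).$$
Let $W$ be a standard Brownian motion in $\mathbb R^n$. For $u\in[\rho,1]$, define
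$$\tilde X=W(1),\qquad Y(u)=W(1-u),\qquad V(u)=\|\tilde X-Y(u)\|^2.$$
The information density between $\tilde X$ and $(Y(u'))_{u'\ge u}$ is
$$\imath(u)=\frac n2\log\frac1u+\frac{V(1)}2-\frac{V(u)}{2u}.\tag{26}$$

The vector $Z=\tilde X-Y(\rho)$ is independent of the path $Y$. For $s\in[0,1-\rho]$, let $B(s)$ be the component of $Y(\rho)-Y(\rho+s)$ along $Z$, and let $H(s)$ be the squared norm of the remaining component. Then $\|Z\|$, $B$ and $H$ are independent. Here $B$ is a standard Brownian motion, $H$ is the squared norm of a Brownian motion in $\mathbb R^{n-1}$, and
$$V(\rho+s)=(\|Z\|+B(s))^2+H(s).\tag{27}$$

*Step 1: the codebook law.* Let
$$p(w)=\mathbb P\big[\sup\nolimits_s|H(s)-(n-1)s|\le w\big].$$
The martingale $H(s)-(n-1)s$ is a Brownian motion run with the clock $4\int_0^sH$. If that Brownian motion stays in $[-w,w]$ up to time $8n$, with $w\le n$, then $H\le2n$ and the clock stays below $8n$. By (20), $p(\theta\Delta)\ge e^{-CN}$ for a constant $C=C(\theta)$.

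Let $h=2CN+4$. By (19), the interval $[\theta\Delta,2\theta\Delta]$ contains a diverging number of steps of length $h+1$. Across all of them, $\log p$ increases by at most $CN$. So some $w$ in this interval satisfies
$$p(w+h+1)\le e^{o(N)}p(w).$$

Let $Q_0$ be the law of the path $Y$, and define an event that depends on this path alone:
$$\mathcal G=\Big\{\sup_s\big|\,\|Y(\rho)-Y(\rho+s)\|^2-(n-1)s\,\big|\le w+1\Big\}.$$
The squared norm here equals $H+B^2$, and $\mathbb P[\sup B^2>h]\le4e^{-h/2}\le p(w)$. Therefore
$$Q_0(\mathcal G)\le p(w+h+1)+p(w)\le e^{o(N)}p(w).\tag{28}$$
We use the codebook law $Q=\frac12Q_0+\frac12Q_0(\cdot\mid\mathcal G)$.

*Step 2: the conditioning event.* Let $a=(1-\kappa)\Delta/(2\sqrt{n\rho})$, which tends to $0$. Let $\mathcal E$ be the event that, for all $s$,
$$|H(s)-(n-1)s|\le w,\quad\big|\|Z\|^2-n\rho\big|\le1,\quad|B(s)|\le a(\rho+s),\quad|V(1)-n|\le1.\tag{29}$$
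Then $\mathcal E\subseteq\mathcal G$. By (27), on $\mathcal E$ and for large $n$,
$$\Big|\frac{V(u)}u-n\Big|\le(1-\kappa)\Delta+\frac{2\theta\Delta}\rho+O(1)\le(1-2\theta)\Delta.\tag{30}$$

The first two conditions in (29) have joint probability at least $p(w)\,n^{-O(1)}$. Given $H$ and $\|Z\|$ satisfying them, the last condition holds when $B(1-\rho)$ lies in a certain interval of length of order $n^{-1/2}$. For small $\theta$, this interval is contained in $[-a/2,a/2]$.

Consider $B(s)/(\rho+s)$ as a function of $\tau=1/\rho-1/(\rho+s)$. Its covariance is $\tau(1-\rho\tau')$ for $\tau\le\tau'$, so it is a Brownian bridge on $[0,1/\rho]$. We observe it up to time $z=1/\rho-1$, when its value is $y=B(1-\rho)$. On $[0,z]$, its density with respect to Wiener measure is $\rho^{-1/2}e^{-y^2/2}$, which is at least $1/2$ for $|y|\le a$.

Since $z/a^2\to\infty$, the first term of (20) dominates for $|y|\le a/2$. Hence
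$$\mathbb P[\mathcal E]\ge p(w)\,n^{-O(1)}\,e^{-\pi^2z/(8a^2)}=p(w)\,e^{-\delta'+\theta N+o(N)}.\tag{31}$$

*Step 3: the code.* Given $x\neq0$, draw $(\tilde X,Y)$ conditionally on $\mathcal E$ and on $\tilde X$ having the direction of $x$. By rotational invariance, $\mathcal E$ is independent of that direction. Let $f(x,\cdot)$ be the density of the resulting law of $Y$ with respect to $Q$. Set $f=0$ if $\|x\|^2<n-\log n$. Then $\mathbb E[f_0(X)]\to1$.

Stages with $k\log2\le\Delta/2$ output $0$, which satisfies (12). For the remaining stages, put
$$u_k=e^{-(2k\log2-\Delta)/n}\quad(k<L),\qquad u_L=\rho.$$
This sequence is decreasing because $\delta'<\Delta/2$. The symbol of stage $k$ is $(Y(u))_{u\ge u_k}$, and the reproduction is $Y(u_k)$.

Given the direction of $\tilde X$ and the event $\mathcal E$, the density of the stage-$k$ symbol with respect to $Q_0$ is at most $\sup_{\mathcal E}e^{\imath(u_k)}/\mathbb P[\mathcal E]$. For $k<L$, we use $Q\ge Q_0/2$ together with (26), (30) and (31):
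$$f_k\le2^k\,e^{-\theta\Delta+O(N)}.$$
For $k=L$, we use $Q\ge Q_0/(2Q_0(\mathcal G))$ on $\mathcal G$ together with (26), (28), (29) and (31):
$$f_L\le\frac{2Q_0(\mathcal G)}{\mathbb P[\mathcal E]}\,2^Le^{-\delta'+O(1)}\le2^Le^{-\theta N+o(N)}.$$
By (19), for large $n$ both bounds are below $2^k/K$, where $K=2^{\lceil2\log_2n\rceil}$.

Finally, $\|x-\tilde X\|=O(n^{-1/2}\log n)$, so $\|x-Y(u)\|^2\le V(u)+O(\log n)$. For $k<L$, (30) gives
$$\|x-Y(u_k)\|^2\le u_k(n+\Delta)\le nu_ke^{\Delta/n},$$
which is the bound in (12). For $k=L$, (29) gives $\|x-Y(\rho)\|^2\le n\rho+O(\log n)$, which implies (12) with $\delta=\delta'+\theta N$.

Lemma 1, applied with sizes $2^k/K$, yields a code that satisfies (12) with probability tending to $1$. Letting $\theta\downarrow0$ proves (13). ∎

## VIII. Conclusion

The nonasymptotic limit of successive refinement has a parametric form that is tight up to one short header, whatever the source and the number of stages (Theorem 2). The same coding argument gives the second-order limit for a continuum of stages (Theorem 3) and the exact cost of embedding for the Euclidean ball (Theorem 4).

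Theorem 3 rests on the regularity condition (b). Theorem 4 does not determine the constant when $\Delta$ has order $n^{1/3}$, and we have not extended it to general sources.

## References

[1] V. Kostina and E. Tuncel, "Successive refinement of abstract sources," arXiv:1707.09567, 2017.

[2] V. Kostina and S. Verdú, "Fixed-length lossy compression in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[3] A. Ingber and Y. Kochman, "The dispersion of lossy source coding," *Data Compression Conference*, 2011.

[4] W. H. R. Equitz and T. M. Cover, "Successive refinement of information," *IEEE Trans. Inf. Theory*, vol. 37, 1991.

[5] B. Rimoldi, "Successive refinement of information: Characterization of the achievable rates," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[6] M. Effros, "Distortion-rate bounds for fixed- and variable-rate multiresolution source codes," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

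[7] A. No, A. Ingber and T. Weissman, "Strong successive refinability and rate-distortion-complexity tradeoff," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[8] L. Zhou, V. Y. F. Tan and M. Motani, "Second-order and moderate deviations asymptotics for successive refinement," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[9] T. Matsuta and T. Uyematsu, "Non-asymptotic bounds and a general formula for the rate-distortion region of the successive refinement problem," arXiv:1802.07458, 2018.

[10] I. Csiszár, "On an extremum problem of information theory," *Studia Sci. Math. Hungar.*, vol. 9, 1974.

[11] A. No and T. Weissman, "Rateless lossy compression via the extremes," arXiv:1406.6730, 2014.

[12] L. Palzer and R. Timo, "A converse for lossy source coding in the finite blocklength regime," *Int. Zurich Seminar on Communications*, 2016.

[13] A. Oufkir, O. Fawzi and M. Berta, "Optimality of meta-converse for channel simulation," arXiv:2410.08140, 2024.

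[14] R. Lyons, "Random walks, capacity and percolation on trees," *Ann. Probab.*, vol. 20, 1992.

[15] N. Garg, G. Konjevod and R. Ravi, "A polylogarithmic approximation algorithm for the group Steiner tree problem," *J. Algorithms*, vol. 37, 2000.

[16] M. H. Yassaee, M. R. Aref and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," *IEEE ISIT*, 2013.

[17] E. Halperin, G. Kortsarz, R. Krauthgamer, A. Srinivasan and N. Wang, "Integrality ratio for group Steiner trees and directed Steiner trees," *SIAM J. Comput.*, vol. 36, 2007.

[18] W. Gu and M. Effros, "A strong converse for a collection of network source coding problems," *IEEE ISIT*, 2009.

[19] J. Scarlett and V. Y. F. Tan, "Second-order asymptotics for the Gaussian MAC with degraded message sets," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[20] M. Fang and O. Zeitouni, "Consistent minimal displacement of branching random walks," *Electron. Commun. Probab.*, vol. 15, 2010.

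[21] A. W. van der Vaart, *Asymptotic Statistics*. Cambridge University Press, 1998.

[22] C. A. Rogers, "Covering a sphere with spheres," *Mathematika*, vol. 10, 1963.

[23] T. W. Anderson, "The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities," *Proc. Amer. Math. Soc.*, vol. 6, 1955.
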